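\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Large-time behavior for control systems with drift]
{A dynamical approach to the large-time behavior of Hamilton--Jacobi equations for control systems with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Large-time behavior; Hamilton--Jacobi equations; control-affine systems; control of acceleration; singular trajectories; weak KAM theory}

\begin{abstract}
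We study the value functions of optimal control problems for control-affine systems with a drift. The Hamiltonians are in general neither coercive nor strictly convex, so Fathi's convergence theorem and its known extensions do not apply. Assuming that the minimal action is continuous, we prove convergence to an asymptotic solution unless some nonconstant recurrent optimal trajectory is singular. It follows that convergence always holds for the control of acceleration, for Lagrangians of higher order, and for controllable linear systems, with no convexity in the state and no turnpike hypothesis. For systems of step two it holds for almost every potential. Conversely, every simple periodic trajectory with a periodic abnormal lift of nonzero energy destroys convergence for a suitable cost. The proof rests on a dilation of time along extremal curves.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

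We are concerned with the cost of running a nonlinear control system for a long time. Specifically, for $(x,t)\in M\times(0,\infty)$ we consider the problem
\begin{equation}\label{value}
\text{Minimize}\quad \int_{-t}^0L(\gam(s),a(s))\,ds+g(\gam(-t))
\end{equation}
over the solutions of
\begin{equation}\label{system}
\dot\gam=f(\gam,a):=f_0(\gam)+\sum_{i=1}^m a_if_i(\gam)
\end{equation}
with $\gam(0)=x$. The state space is $M=\T^k\times\R^{n-k}$, where $0\le k\le n$ and $\T=\R/2\pi\Z$, and $g\in C(M)$ is bounded from below. A \emph{trajectory} is a pair $(\gam,a)$ solving \eqref{system} with $a\in L^r_{\rm loc}$, where $r$ is given in (A2). We often denote it by $\gam$ alone. Its \emph{action} is the integral of $L(\gam,a)$. We write $u(x,t)$ for the value of \eqref{value}, and $h_t(y,x)$ for the least action needed to go from $y$ to $x$ in time $t$.

Our aim is to describe $u$ and $h_t$ as $t\to\infty$. In terms of partial differential equations, $u$ is a viscosity solution of
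\[
\text{(C)}\qquad u_t+H(x,Du)=0\ \text{ in } M\times(0,\infty),\qquad u(\cdot,0)=g,
\]
where $H(x,p)=\max_{a\in\R^m}\{p\cdot f(x,a)-L(x,a)\}$. Only the formula \eqref{value} will be used. We work with the following assumptions.
\begin{itemize}
\item[(A1)] $f_i\in C^1(M,\R^n)$ and $|f_i(x)|\le C(1+|x|)$ for $i=0,\dots,m$.
\item[(A2)] $L\in C^1(M\times\R^m)$ is convex in $a$. There are $r>1$, $\theta>0$ and $W\in C(M)$ with compact sublevel sets such that $L(x,a)\ge\theta|a|^r+W(x)$. For every compact $K\subset M$,
\[
|L|+|D_xL|+|D_aL|\le C_K(1+|a|^r)\quad\text{on }K\times\R^m .
\]
\item[(A3)] For some $t_0>0$, the function $(t,y,x)\mapsto h_t(y,x)$ is finite and continuous on $[t_0,\infty)\times M\times M$.
\end{itemize}
Continuity of the action is the usual basis of weak KAM theory for control systems; see \cite{AL}. We verify (A3) in all our applications. Under these assumptions $h_t/t$ tends to a constant $-c$ (Proposition \ref{prop:bounds}), and one expects $u+ct$ to approach a solution of the ergodic problem
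\[
\text{(E)}\qquad H(x,Dv)=c\quad\text{in }M.
\]

When $m<n$, the function $H(x,\cdot)$ is affine in every direction orthogonal to $f_1(x),\dots,f_m(x)$. A formal computation shows what can then go wrong. Suppose that $u+ct$ approaches a smooth function $w(x,t)$, that $v$ is a smooth solution of (E), and that a trajectory $(\xi,b)$ is optimal for both. By the maximum principle, $q(s)=D(w-v)(\xi(s),s)$ satisfies
\begin{equation}\label{abnormal}
\dot q=-D_xf(\xi,b)^Tq,\qquad q\cdot f_i(\xi)=0\quad\text{for }i=1,\dots,m,
\end{equation}
and $w_t=-q\cdot f_0$ along $\xi$. So $w$ can depend on time along $\xi$ only if \eqref{abnormal} has a nontrivial solution.

A nonzero solution $q$ of \eqref{abnormal} is an \emph{abnormal lift} of $\xi$. The quantity $q\cdot f_0(\xi)$ is constant, and we call it the \emph{energy} of the lift. A trajectory defined on $\R$ is
\begin{itemize}
\item \emph{singular} if it has an abnormal lift on all of $\R$;
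\item an \emph{extremal curve} if its image is bounded and each of its pieces minimizes $\int(L+c)\,ds$ among all trajectories with the same end points, of any duration;
\item \emph{recurrent} if $\xi(\cdot+s_j)\to\xi$ locally uniformly for some $s_j\to-\infty$.
\end{itemize}

\begin{thm}[Main Result]\label{thm:main}
Assume {\rm(A1)--(A3)}, and that no nonconstant recurrent extremal curve is singular. Then for every $g\in C(M)$ bounded from below there is a viscosity solution $v\in C(M)$ of {\rm(E)} such that
\[
u(\cdot,t)+ct\to v\quad\text{locally uniformly in $M$ as }t\to\infty .
\]
Moreover, $h_t+ct$ converges locally uniformly in $M\times M$.
\end{thm}

For two classical families of systems the result is unconditional.

\begin{thm}\label{thm:chain}
Assume {\rm(A1), (A2)}, and that \eqref{system} is one of the following:
\begin{itemize}
\item[(i)] $y^{(j)}=\phi(y,\dot y,\dots,y^{(j-1)})+a$, where $j\ge1$, $y$ lies in $\T^d$ or $\R^d$, and the state is $(y,\dot y,\dots,y^{(j-1)})$;
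\item[(ii)] $\dot x=Ax+Ba$ in $\R^n$, where $\operatorname{rank}(B,AB,\dots,A^{n-1}B)=n$.
\end{itemize}
Then {\rm(A3)} and the conclusions of Theorem \ref{thm:main} hold.
\end{thm}

The case $j=2$, $\phi=0$ is the control of acceleration. It includes
\begin{equation}\label{accel}
u_t+z\cdot D_yu+\tfrac12|D_zu|^2=F(y,z)\quad\text{in }\T^d\times\R^d\times(0,\infty)
\end{equation}
for every $F\in C^1$ which tends to $\infty$ as $|z|\to\infty$, uniformly in $y$.

We say that \eqref{system} has \emph{step two} if the vectors $f_i$ and $[f_i,f_j]$, $1\le i,j\le m$, span $\R^n$ at every point. Here $[X,Y]=DY\,X-DX\,Y$. Such systems may have many singular trajectories.

\begin{thm}\label{thm:step2}
Let $M=\T^n$, let \eqref{system} be smooth and of step two, and let $L=\frac12|a|^2+V(x)$ with $V\in C^\infty(\T^n)$. Then {\rm(A3)} holds, and the following are true.
\begin{itemize}
\item[(i)] The conclusions of Theorem \ref{thm:main} hold unless some recurrent extremal curve has an abnormal lift of nonzero energy.
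\item[(ii)] If $f_1,\dots,f_m$ are linearly independent at every point, they hold for the potential $V+P$, for Lebesgue almost every trigonometric polynomial $P$ of degree at most $3n+1$.
\end{itemize}
\end{thm}

The obstruction in (i) does occur.

\begin{thm}\label{thm:failure}
Let $M=\T^n$ and let \eqref{system} be smooth. Suppose that $(\xi,b)$ is a smooth $\ell$-periodic trajectory, with $\xi$ injective on $[0,\ell)$, which has an $\ell$-periodic abnormal lift of nonzero energy. Then there are smooth $\beta$, $V$, $g$ and $\del>0$ such that, for $L=\frac12|a-\beta(x)|^2+V(x)$,
\[
u(\xi(0),t)=-\del\sin(2\pi t/\ell)\quad\text{for all }t>0.
\]
\end{thm}

For coercive Hamiltonians the large-time behavior is well understood. After the work of Namah and Roquejoffre \cite{NR}, Fathi \cite{F} proved convergence in the Tonelli case. Davini and Siconolfi \cite{DS} and Ishii \cite{I} extended his result to continuous strictly convex Hamiltonians, and Barles and Souganidis \cite{BS} to some nonconvex ones. Weakly coupled systems were treated by Mitake and Tran \cite{MT}, and degenerate viscous equations in \cite{CGMT,LN}. The general results in these works need some strictness of $H$ in $p$, which \eqref{accel} lacks. Fathi and Mather \cite{FM} showed that convergence may fail for time-periodic problems.

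Much less is known for control systems. Agrachev and Lee \cite{AL} gave conditions for the continuity of $h_t$ and solved (E). S\'anchez-Morgado \cite{SM} proved convergence for sub-Riemannian Lagrangians, where there is no drift. In the presence of a drift, the convergence results that we know of assume a turnpike structure, in which optimal trajectories stay near a steady state. See \cite{EKPZ} for linear-quadratic problems and \cite{ATZ} for dissipative ones. For scalar Lagrangians of second order, Leizarowitz and Mizel \cite{LM} showed that $h_t+ct$ stays bounded. For \eqref{accel}, Cardaliaguet and Mendico \cite{CM} identified the limit of $u/t$, and pointed to the lack of small-time controllability as the obstacle to the standard theory. To our knowledge, the convergence of $u+ct$ has remained open for this equation, and for systems with drift in general.

Our approach starts from the scaling result of Mitake and Tran \cite[Theorem 4.1]{MT}, which builds on \cite{DS,I}. They run an extremal curve of length $T$ faster by a factor $1+\ep$, with $\ep\approx\tau/T$, to save a prescribed time $\tau$. This creates a coupling term of apparent size $\ep T\approx\tau$, and their key point is that its total effect is negligible. Here the same operation creates the term $\ep f_0$, so the dilated curve is no longer a trajectory. We cancel this term by a correction of the control, and abnormal lifts are the obstruction to doing so. We dilate only near the returns of the curve to one good segment. Hence no uniform controllability is needed along the curve.

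Two cases are not settled here: singular extremal curves of zero energy in systems of higher step, and a converse like Theorem \ref{thm:failure} for nonperiodic curves.

Section \ref{sec:pre} contains a priori bounds and the linearization of the dilated system. Extremal curves are constructed in Section \ref{sec:ext}, and the scaling result is obtained in Section \ref{sec:stab}. We prove Theorems \ref{thm:main} and \ref{thm:chain} in Section \ref{sec:conv}, Theorem \ref{thm:step2} in Section \ref{sec:step2}, and Theorem \ref{thm:failure} in Section \ref{sec:fail}. A second-order estimate is deferred to the Appendix.

\section{Preliminaries}\label{sec:pre}

We assume (A1) and (A2) throughout. Note that $L$ is bounded from below, and that
\[
h_{s+t}(x,z)\le h_s(x,y)+h_t(y,z),\qquad u(x,s+t)\le u(y,s)+h_t(y,x).
\]

\begin{lem}\label{lem:compact}
Let $K$ be compact and $R>0$. The trajectories which meet $K$, and whose duration and action are at most $R$, stay in a fixed compact set. Any sequence of them on a common interval has a subsequence along which the curves converge uniformly and the controls converge weakly in $L^r$. The limit is a trajectory, and its action does not exceed the lower limit of the actions.

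In particular, the infima defining $u$ and $h_t$ are attained when finite, and $h$ is lower semicontinuous on $(0,\infty)\times M\times M$.
\end{lem}

\begin{proof}
By (A2) the controls are bounded in $L^r$. By (A1) and the inequalities of Gronwall and H\"older, the curves are bounded and equicontinuous. Since $f$ is affine in $a$, the equation passes to the limit. Since $L$ is continuous, bounded below and convex in $a$, the action is lower semicontinuous for this convergence; see \cite{C}. If the durations vary, we first extend the controls by zero.
\end{proof}

Bounds of the following kind are classical; compare \cite{LM,AL}.

\begin{prop}\label{prop:bounds}
Assume {\rm(A3)}. There is $c\in\R$ such that, for every compact $K\subset M$:
\begin{itemize}
\item[(i)] $h_t(y,x)+ct$ and $u(x,t)+ct$ are bounded for $x,y\in K$ and $t\ge t_0$;
\item[(ii)] the corresponding minimizers stay in a compact set independent of $t$;
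\item[(iii)] $\{h_t\}_{t\ge2t_0}$ and $\{u(\cdot,t)\}_{t\ge2t_0}$ are equicontinuous on $K\times K$ and on $K$, respectively.
\end{itemize}
\end{prop}

\begin{proof}
Fix $o\in M$. The function $\varphi(t)=h_t(o,o)$ is subadditive and continuous on $[t_0,\infty)$. Hence $\varphi(t)/t$ converges to its infimum, which is finite and which we call $-c$. Adding $c$ to $L$, we may assume that $c=0$. Then $0\le\varphi(t)=o(t)$, and the triangle inequality gives
\begin{equation}\label{rough}
-C_K\le h_t(y,x)\le C_K+t/2\quad\text{for }x,y\in K,\ t\ge t_0 .
\end{equation}
Enlarge $K$ so that it contains $o$ and $\{W\le1\}$. Then $L>1$ outside $K$.

Let $\gam$ be a minimizer for $h_t(y,x)$ with $x,y\in K$ and $t\ge t_0$. An excursion of $\gam$ outside $K$ of length $\sigma\ge t_0$ satisfies $\sigma\le C_K+\sigma/2$, by \eqref{rough}. So all excursions have length at most $R=\max\{t_0,2C_K\}$. Every time therefore lies in an interval with length in $[t_0,t_0+2R]$, at both ends of which $\gam$ is in $K$. The action on this interval is bounded by \eqref{rough}. By Lemma \ref{lem:compact}, $\gam$ stays in a compact set $K'$.

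Cut a minimizer for $\varphi(2t+2t_0)$ at its midpoint $z\in K'$. This gives
\[
\varphi(2t+2t_0)=h_{t+t_0}(o,z)+h_{t+t_0}(z,o)\ge2\varphi(t+2t_0)-C
\]
with $C$ independent of $t>0$. Thus $\psi(t)=\varphi(t+2t_0)-C$ satisfies $\psi(t)\le2^{-j}\psi(2^jt)\to0$. So $\varphi$ is bounded, and (i) follows for $h_t$.

Next, $u(x,t)\le g(o)+h_t(o,x)\le C$ for $x\in K$ and $t\ge t_0$. Let $\gam$ be a minimizer for $u(x,t)$, parametrized on $[0,t]$. Let $s\ge t_0$ be the first time in $[t_0,t]$ with $\gam(s)\in K$. The action on $[0,s]$ equals $u(\gam(s),s)-g(\gam(0))\le C-\inf g$, and it is at least $t_0\inf L+s-t_0$. Hence $s$ is bounded, and $\gam(0)$ lies in a fixed compact set by Lemma \ref{lem:compact}. Since $\gam$ is a minimizer for $h_t(\gam(0),x)$, we obtain (i) and (ii) for $u$.

Finally, with $z=\gam(t-t_0)$ we have $u(x',t)-u(x,t)\le h_{t_0}(z,x')-h_{t_0}(z,x)$. This proves (iii) for $u$. The same argument applies to each variable of $h_t$.
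\end{proof}

Whenever (A3) holds, we normalize $c=0$ from now on.

We now introduce the dilated system. Let $(\xi,b)$ be a trajectory on $[0,\ell]$. For small $\pi=(\ep,y,w)\in\R\times\R^n\times L^\infty((0,\ell),\R^m)$, let $\eta$ solve
\[
\dot\eta=(1+\ep)f(\eta,b+w),\qquad\eta(0)=\xi(0)+y,
\]
and set
\[
E(\pi)=\eta(\ell)-\xi(\ell)\in\R^n,\qquad J(\pi)=(1+\ep)\int_0^\ell L(\eta,b+w)\,ds .
\]
The curve $s\mapsto\eta(s/(1+\ep))$ is a trajectory of \eqref{system} with action $J(\pi)$. Therefore
\begin{equation}\label{competitor}
h_{(1+\ep)\ell}\big(\xi(0)+y,\ \xi(\ell)+E(\pi)\big)\le J(\pi).
\end{equation}
If $w$ is restricted to a finite-dimensional space, $E$ and $J$ are $C^1$ near $0$, by (A1), (A2) and dominated convergence. In the setting of Theorem \ref{thm:step2} they are smooth. We denote their differentials at $0$ by $E'$ and $J'$, and put
\[
Z=\{E'(0,0,w)\mid w\in L^\infty\}.
\]

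\begin{lem}\label{lem:linear}
The energy of an abnormal lift is constant. Moreover:
\begin{itemize}
\item[(i)] $Z=\R^n$ if $\xi$ has no abnormal lift on $[0,\ell]$.
\item[(ii)] $E'(1,0,0)\in Z$ if all abnormal lifts of $\xi$ on $[0,\ell]$ have zero energy.
\item[(iii)] If $\xi$ is defined on $\R$ and $j$ is large, every abnormal lift on $[-j,j]$ extends to an abnormal lift on $\R$.
\end{itemize}
\end{lem}

\begin{proof}
Let $q$ solve the differential equation in \eqref{abnormal}. For $0\le i\le m$,
\begin{equation}\label{bracket}
\frac{d}{ds}\,q\cdot f_i=q\cdot[f_0,f_i]+\sum_{j=1}^mb_j\,q\cdot[f_j,f_i].
\end{equation}
By antisymmetry, $\frac d{ds}(q\cdot f_0)+\sum_{i\ge1}b_i\frac d{ds}(q\cdot f_i)=0$. This gives the first claim. The linearized equation yields
\[
q(\ell)\cdot E'(\ep,0,w)=\int_0^\ell q\cdot\Big(\ep f(\xi,b)+\sum_{i=1}^mw_if_i(\xi)\Big)ds .
\]
Hence the nonzero vectors of $Z^\perp$ are exactly the values $q(\ell)$ of the abnormal lifts. For these, $q(\ell)\cdot E'(1,0,0)$ is $\ell$ times the energy. This proves (i) and (ii).

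The values $q(0)$ of the solutions of \eqref{abnormal} on $[-j,j]$ form a nonincreasing sequence of subspaces of $\R^n$. It is eventually constant, which proves (iii).
\end{proof}

\section{Existence of Extremal Curves}\label{sec:ext}

In this section we assume (A3) and set
\[
v(x)=\liminf_{t\to\infty}u(x,t).
\]
By Proposition \ref{prop:bounds}, $v$ is finite and continuous. Clearly
\begin{equation}\label{dominated}
v(x)-v(y)\le h_t(y,x)\quad\text{for all }x,y\in M,\ t>0 .
\end{equation}
A trajectory is \emph{calibrated} if its action on each interval $[s_1,s_2]$ equals $v(\gam(s_2))-v(\gam(s_1))$.

\begin{thm}\label{thm:extremal}
For every $x\in M$ there is a bounded calibrated trajectory $\gam$ on $(-\infty,0]$ with $\gam(0)=x$. The function $v$ is a viscosity solution of {\rm(E)}.
\end{thm}

\begin{proof}
Choose $t_j\to\infty$ with $u(x,t_j)\to v(x)$, and minimizers $\gam_j$ on $[-t_j,0]$. They stay in a fixed compact set. For each $s>0$, the action of $\gam_j$ on $[-s,0]$ equals $u(x,t_j)-u(\gam_j(-s),t_j-s)$, which is bounded in $j$. Lemma \ref{lem:compact} and a diagonal argument give a limit trajectory $(\gam,a)$. By the equicontinuity of $u$,
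\[
\int_{-s}^0L(\gam,a)\,d\sigma\le v(x)-v(\gam(-s))\quad\text{for all }s>0.
\]
Together with \eqref{dominated}, this forces equality on every subinterval.

Let $\phi\in C^1$. If $v-\phi$ has a local maximum at $x$, apply \eqref{dominated} along short trajectories which end at $x$ and have a constant control. This gives $H(x,D\phi(x))\le0$. If $v-\phi$ has a local minimum at $x$, then for small $s$
\[
0\le\phi(x)-\phi(\gam(-s))-\int_{-s}^0L(\gam,a)\,d\sigma\le\int_{-s}^0H(\gam,D\phi(\gam))\,d\sigma .
\]
Since $H$ is continuous, $H(x,D\phi(x))\ge0$.
\end{proof}

For such a curve $\gam$, let $\Omega(\gam)\subset C(\R,M)$ be the set of locally uniform limits of $\gam(\cdot+s_j)$ with $s_j\to-\infty$.

\begin{lem}\label{lem:limit}
Each $\xi\in\Omega(\gam)$, with a suitable control, is a calibrated extremal curve. At least one $\xi\in\Omega(\gam)$ is recurrent.
\end{lem}

\begin{proof}
The action of $\gam$ on every bounded interval is at most $2\sup|v\circ\gam|$. By Lemma \ref{lem:compact}, $\Omega(\gam)$ is nonempty and compact. Each of its elements is a trajectory whose action on $[s_1,s_2]$ is at most $v(\xi(s_2))-v(\xi(s_1))$. By \eqref{dominated} it is calibrated and extremal. The set $\Omega(\gam)$ is invariant under time shifts, so it contains a minimal compact invariant set. The elements of that set are recurrent.
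\end{proof}

\section{Stability along the Extremal Curves}\label{sec:stab}

Assume (A3), and let $\xi$ be an extremal curve. For $s\in\R$ and $\ell>t_0$, the function
\begin{equation}\label{duration}
t\mapsto h_t(\xi(s),\xi(s+\ell))
\end{equation}
attains its minimum at $t=\ell$. We call $\xi$ \emph{elastic} if, for some such $s$ and $\ell$, this function is differentiable at $t=\ell$. The derivative is then $0$. To prove that $\xi$ is elastic, it suffices to find a function which is differentiable at $\ell$ and touches \eqref{duration} from above there.

The next result is the counterpart of \cite[Theorem 4.1]{MT}.

\begin{thm}[Scaling Result]\label{thm:scaling}
Let $\gam$ be given by Theorem \ref{thm:extremal}, and assume that $\Omega(\gam)$ contains an elastic curve. Then for every $\tau>0$,
\[
u(x,T)-u(\gam(-T),\tau)\le v(x)-v(\gam(-T))+o(1)\quad\text{as }T\to\infty .
\]
\end{thm}

We first give sufficient conditions for elasticity. The following use of the implicit function theorem is familiar from the study of semiconcavity; see \cite{CR}. It does not require (A3).

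\begin{lem}\label{lem:regular}
Let $(\xi,b)$ be a trajectory on $[0,\ell]$ with no abnormal lift. There is a $C^1$ function $\Psi$, defined near $0\in\R\times\R^n\times\R^n$, such that $\Psi(0)=J(0)$ and
\[
h_{(1+\ep)\ell}(\xi(0)+y,\xi(\ell)+z)\le\Psi(\ep,y,z).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:linear}(i) there is an $n$-dimensional subspace of $L^\infty$ on which $w\mapsto E'(0,0,w)$ is invertible. So the equation $E(\ep,y,w)=z$ has a $C^1$ solution $w(\ep,y,z)$ in this subspace, with $w(0)=0$. Put $\Psi(\ep,y,z)=J(\ep,y,w(\ep,y,z))$ and use \eqref{competitor}.
\end{proof}

\begin{lem}\label{lem:elastic}
An extremal curve which is constant, or which is not singular, is elastic.
\end{lem}

\begin{proof}
If $\xi\equiv x$, extremality gives $h_t(x,x)\le h_T(x,x)$ for all $t,T>0$. So \eqref{duration} is constant.

If $\xi$ is not singular, Lemma \ref{lem:linear}(iii) gives an interval of length $\ell>t_0$ on which it has no abnormal lift. After a time shift this interval is $[0,\ell]$. By Lemma \ref{lem:regular}, the function $t\mapsto\Psi(t/\ell-1,0,0)$ touches \eqref{duration} from above at $t=\ell$.
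\end{proof}

\begin{rem}
The velocity of the dilated curve $\gam((1+\ep)s)$ contains the term $\ep f_0$, which in general no control can produce. Over a time $T$ this error adds up to the order $\ep T\approx\tau$, as the coupling term does in \cite[Remark 4.5]{MT}. Lemma \ref{lem:regular} removes it on one segment, at a price which could be of order $\ep$. Since an extremal curve is also optimal with respect to its duration, the price is in fact $o(\ep)$. Such errors can be summed over $O(1/\ep)$ segments.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Set $d_t(y,z)=h_t(y,z)-v(z)+v(y)\ge0$. This function satisfies the same triangle inequality as $h_t$, is continuous for $t\ge t_0$, and vanishes along calibrated trajectories.

Let $\xi\in\Omega(\gam)$ be elastic. By shift invariance we may take $s=0$ in \eqref{duration}. Then
\[
d_{\ell-\sigma}(\xi(0),\xi(\ell))=o(\sigma)\quad\text{as }\sigma\downarrow0 .
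\]
Fix $\del>0$, and choose an integer $N$ so large that
\[
\ell-\tau/N>t_0,\qquad d_{\ell-\tau/N}(\xi(0),\xi(\ell))<\del/N .
\]
Since $\xi\in\Omega(\gam)$ and $d_{\ell-\tau/N}$ is continuous, there are $N$ disjoint intervals $[s_j,s_j+\ell]\subset(-\infty,0)$ such that
\[
d_{\ell-\tau/N}(\gam(s_j),\gam(s_j+\ell))<\del/N\quad\text{for }j=1,\dots,N.
\]
Let $T>-\min_js_j$. Follow $\gam$ on $[-T,0]$, but replace each of these $N$ pieces by a minimizer of duration $\ell-\tau/N$ with the same end points. The new trajectory has duration $T-\tau$, so $d_{T-\tau}(\gam(-T),x)\le\del$. Consequently
\[
u(x,T)-u(\gam(-T),\tau)\le h_{T-\tau}(\gam(-T),x)\le v(x)-v(\gam(-T))+\del .\qedhere
\]
\end{proof}

\section{The Proof of Convergence}\label{sec:conv}

We pass from the scaling result to convergence as in \cite{DS,I,MT}.

\begin{prop}\label{prop:conv}
Assume {\rm(A3)}. If every recurrent extremal curve is elastic, the conclusions of Theorem \ref{thm:main} hold.
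\end{prop}

\begin{proof}
Fix $x\in M$ and let $\gam$ be given by Theorem \ref{thm:extremal}. By Lemma \ref{lem:limit}, Theorem \ref{thm:scaling} applies. Choose $T_j\to\infty$ such that
\[
u(x,T_j)\to\overline u(x):=\limsup_{t\to\infty}u(x,t)
\]
and such that $\gam(-T_j)$ converges to some $y$. For $\tau\ge2t_0$ the function $u(\cdot,\tau)$ is continuous, so
\[
\overline u(x)-u(y,\tau)\le v(x)-v(y).
\]
Let $\tau\to\infty$ along a sequence with $u(y,\tau)\to v(y)$. We get $\overline u(x)\le v(x)$, that is, $u(x,t)\to v(x)$.

For $y\in M$, the datum $g=h_{t_0}(y,\cdot)$ is continuous and bounded below, and its value function is $h_{t+t_0}(y,\cdot)$. So $h_t$ also converges pointwise. Both limits are locally uniform by Proposition \ref{prop:bounds}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:elastic} and Proposition \ref{prop:conv}.
\end{proof}

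\begin{proof}[Proof of Theorem \ref{thm:chain}]
Any two states can be joined in any time $t>0$ with a bounded control. This follows from Hermite interpolation in case (i), and from Kalman's theorem in case (ii). So $h_t$ is finite.

No trajectory has an abnormal lift on any interval. Indeed, in case (i) write $q=(q_1,\dots,q_j)$ with $q_l\in\R^d$. Then \eqref{abnormal} gives $q_j=0$, and hence $\dot q_l=-q_{l-1}$ for $2\le l\le j$. So $q=0$. In case (ii), differentiating $B^Tq=0$ gives $B^T(A^T)^lq=0$ for all $l$, so again $q=0$.

Lemma \ref{lem:regular}, applied to minimizers, shows that $h$ is upper semicontinuous. With Lemma \ref{lem:compact} this gives (A3), and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
(a) The $C^1$ regularity in (A2) cannot be relaxed to Lipschitz continuity. Consider \eqref{accel} with $d=1$, $F=|z-1|$ and $g=\sin y$. The function $w=\sin(y-t)$ satisfies $w_t+zw_y\le F$, so $u\ge w$. Trajectories with $z\equiv1$ have zero action, so $u(y,1,t)=\sin(y-t)$.

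(b) Theorem \ref{thm:chain} applies to the Swift--Hohenberg Lagrangian $\frac12\ddot y^2-\dot y^2+G(y)$, where $G\in C^1(\R)$ and $G(y)/y^2\to\infty$ as $|y|\to\infty$. Indeed, (A2) holds after adding the total derivative $2\dot y^2+2y\ddot y$. So the least energy on an interval of length $t$, with $y$ and $\dot y$ prescribed at the ends, equals $-ct+\text{const}+o(1)$.

(c) If $f_0=0$, a dilated trajectory is again a trajectory. Its action $(1+\ep)\int L(\xi,b/(1+\ep))\,ds$ is differentiable in $\ep$, because convexity and (A2) give $|D_aL|\le C_K(1+|a|^{r-1})$. So all extremal curves are elastic, singular or not. This is the situation studied in \cite{SM}.
\end{rem}

\section{Systems of Step Two}\label{sec:step2}

In this section the hypotheses of Theorem \ref{thm:step2} are in force. The following estimate replaces Lemma \ref{lem:regular}, and is proved in the Appendix.

\begin{prop}\label{prop:second}
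Let $(\xi,b)$ be a trajectory on $[0,\ell]$, and let $\mathcal W\subset L^\infty$ be finite-dimensional. There is $C>0$ such that, for all small $\pi=(\ep,y,w)\in\R\times\R^n\times\mathcal W$ and all small $z\in\R^n$,
\begin{equation}\label{second}
h_{(1+\ep)\ell}(\xi(0)+y,\xi(\ell)+z)\le J(0)+J'(\pi)+C\big(|z-E'(\pi)|+|\pi|^2\big).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:step2}]
We first check (A3), which is also contained in \cite{AL}. Fix $x,y$ and $t>0$. The points reachable from $y$ in time $t$ are dense. To see this, use the zero control up to time $t-\del$. Then use a control given by the Chow--Rashevskii theorem for $f_1,\dots,f_m$, compressed into time $\del$, and let $\del\to0$. The points from which $x$ is reachable in time $t$ form a nonempty set, which is open by \eqref{second}. Hence $h_{2t}(y,x)<\infty$. Applying \eqref{second} to minimizers shows that $h$ is upper semicontinuous, and (A3) follows.

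(i) Let $\xi$ be an extremal curve whose abnormal lifts on $\R$ all have zero energy. By Lemma \ref{lem:linear}(ii) and (iii), after a time shift there are $\ell>t_0$ and $w\in L^\infty$ with $E'(1,0,w)=0$. Taking $\pi=\ep(1,0,w)$ and $z=0$ in \eqref{second}, we get
\[
h_{(1+\ep)\ell}(\xi(0),\xi(\ell))\le J(0)+\ep J'(1,0,w)+C\ep^2 .
\]
So $\xi$ is elastic, and Proposition \ref{prop:conv} applies.

(ii) We use a count of jets, in the spirit of \cite{CJT}. Suppose that $(\xi,b)$ is a nonconstant singular extremal curve for a potential $U$, with abnormal lift $q$. Consider an interval $[0,\ell]$ on which $\xi$ is not constant.

If $E'(0,0,w)=0$, then \eqref{second} and minimality give $0\le\sigma J'(0,0,w)+C\sigma^2$ for all small $\sigma\in\R$. So $J'(0,0,w)=0$. Hence there is $p_\ell\in\R^n$ with $J'(0,0,\cdot)=p_\ell\cdot E'(0,0,\cdot)$. Let $p$ solve $\dot p=-D_xf(\xi,b)^Tp+DU(\xi)$ with $p(\ell)=p_\ell$. Then
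\[
0=J'(0,0,w)-p_\ell\cdot E'(0,0,w)=\int_0^\ell\sum_{j=1}^m\big(b_j-p\cdot f_j(\xi)\big)w_j\,ds
\]
for all $w$, so $b_j=p\cdot f_j(\xi)$. Thus $(\xi,p,q)$ is an orbit of the smooth vector field $\mathcal X_U$ on $\T^n\times\R^{2n}$ given by
\[
\dot x=f(x,a),\qquad\dot p=-D_xf(x,a)^Tp+DU(x),\qquad\dot q=-D_xf(x,a)^Tq,
\]
where $a_j=p\cdot f_j(x)$. Write $e(x,p)$ for the first component $f(x,a)$, and define for $1\le i\le m$
\[
\psi_i=q\cdot[f_0,f_i]+\sum_{j=1}^m(p\cdot f_j)\,q\cdot[f_j,f_i],\qquad
\zeta_i=D_p\psi_i=\sum_{j=1}^m\big(q\cdot[f_j,f_i]\big)f_j .
\]
By \eqref{bracket}, every $\psi_i$ vanishes along the orbit. Choose a time at which $e\ne0$. At that time $q\neq0$ is orthogonal to $f_1,\dots,f_m$, so some $q\cdot[f_j,f_i]$ is nonzero. By linear independence, $\zeta_i\ne0$. We have found $i$ and a point of the open set $\mathcal O_i=\{e\ne0,\ \zeta_i\neq0\}$ at which $\mathcal X_U^{\,l}\psi_i=0$ for all $l\ge1$.

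By induction on $l$,
\[
\mathcal X_U^{\,l}\psi_i=D^lU(x)[e,\dots,e,\zeta_i]+R_l ,
\]
where $R_l$ is a smooth function of $(x,p,q)$ and of the derivatives of $U$ at $x$ of order less than $l$. Let $N=3n+1$, and let $\mathcal P$ be the space of real trigonometric polynomials of degree at most $N$. It realizes all $N$-jets at each point $x$, since it contains all polynomials of degree at most $N$ in the local coordinates $\sin(y_j-x_j)$.

We claim that
\[
\mathcal O_i\times\mathcal P\ni(x,p,q,P)\mapsto\big(\mathcal X_{V+P}^{\,l}\psi_i\big)_{l=1}^N\in\R^N
\]
is a submersion. Choose a linear form $\lambda$ with $\lambda(e)\ne0$ and $\lambda(\zeta_i)\ne0$. Vary $P$ in a direction whose $N$-jet at $x$ is that of $\lambda(\cdot-x)^l$. The first $l-1$ components do not change, and the $l$-th changes at the rate $l!\,\lambda(e)^{l-1}\lambda(\zeta_i)\neq0$. This proves the claim.

The zero set of this map is therefore a manifold of dimension $\dim\mathcal P-1$, or is empty. Its projection to $\mathcal P$ has measure zero. For $P$ outside these $m$ null sets, the potential $V+P$ has no nonconstant singular extremal curve, and Theorem \ref{thm:main} applies.
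\end{proof}

\section{Failure of Convergence}\label{sec:fail}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Normalize the lift so that $q\cdot f_0(\xi)=1$. Then $q\cdot\dot\xi=1$, so $\Gamma=\xi(\R)$ is an embedded circle. Choose a smooth $\beta:\T^n\to\R^m$ with $\beta(\xi(s))=b(s)$. Choose a smooth $V$ which vanishes on $\Gamma$ and satisfies $V\ge\kappa\dist(\cdot,\Gamma)^2$ for some $\kappa>0$.

Each point near $\Gamma$ can be written uniquely as $\xi(\vartheta)+z$, with $\vartheta\in\R/\ell\Z$ and a small $z\perp q(\vartheta)$. The function $\vartheta$ is smooth, and $D\vartheta(\xi(s))=q(s)$. Put
\[
\rho_0(x)=D\vartheta(x)\cdot f(x,\beta(x))-1,\qquad\rho_i(x)=D\vartheta(x)\cdot f_i(x)\quad(1\le i\le m).
\]
All these functions vanish on $\Gamma$. Moreover, \eqref{abnormal} gives
\[
D\rho_0(\xi)=D^2\vartheta(\xi)\dot\xi+D_xf(\xi,b)^Tq+\sum_{i=1}^m(q\cdot f_i)D\beta_i=\dot q+D_xf(\xi,b)^Tq=0 .
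\]
Hence, near $\Gamma$,
\begin{equation}\label{clock}
|D\vartheta\cdot f(x,a)-1|\le C\dist(x,\Gamma)^2+C|a-\beta(x)|\dist(x,\Gamma)\le CL(x,a).
\end{equation}

Let $\chi$ be a smooth cutoff supported in the domain of $\vartheta$ and equal to $1$ near $\Gamma$. Set
\[
w(x,t)=\del\chi(x)\sin\big(2\pi(\vartheta(x)-t)/\ell\big),\qquad g=w(\cdot,0).
\]
We have $|w_t+Dw\cdot f|\le C\del L$ everywhere. Near $\Gamma$ this follows from \eqref{clock}. Away from $\Gamma$ it follows from $1+|a|\le CL$. Take $\del\le1/C$ and integrate along trajectories to get $u\ge w$. Since $\xi$ has zero action,
\[
u(\xi(0),t)\le g(\xi(-t))=w(\xi(0),t)=-\del\sin(2\pi t/\ell).\qedhere
\]
\end{proof}

\begin{rem}
On $\T^3$ take
\[
f_0=(\cos x_3,\sin x_3,0),\qquad f_1=(0,0,1),\qquad f_2=(-\sin x_3,\cos x_3,0).
\]
This system has step two, since $[f_1,f_2]=-f_0$. The trajectory $\xi(s)=(s,0,0)$, $b=0$, has the abnormal lift $q=(1,0,0)$ of energy $1$. The proof above works with $\beta=0$ and $V=2-\cos x_2-\cos x_3$. So the exceptional set in Theorem \ref{thm:step2}(ii) can be nonempty, and the hypothesis on singular curves in Theorem \ref{thm:main} cannot be dropped.
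\end{rem}

\section{Appendix}

The argument below is a quantitative form of the classical proof of the Goh condition by fast oscillations; see \cite[Chapter 20]{AS} and \cite{AL0}. We give the details because $b$ is only square integrable and the duration varies.

\begin{proof}[Proof of Proposition \ref{prop:second}]
We abbreviate $(0,0,w)$ to $w$ and put $z_0=\xi(\ell)$.

\emph{Step 1: the quadratic term.} Let $\Phi_s$ be the flow of $f(\cdot,b)$ from time $s$ to time $\ell$, and let $X_i^s=(\Phi_s)_*f_i$. Note that $X_i^\ell=f_i$. If $\eta$ corresponds to $\pi=w$, then $\zeta(s)=\Phi_s(\eta(s))$ solves
\[
\dot\zeta=\sum_iw_iX_i^s(\zeta),\qquad\zeta(0)=z_0,\qquad\zeta(\ell)=\eta(\ell).
\]
The functions $G_i(s)=X_i^s(z_0)$ and $B_i(s)=DX_i^s(z_0)$ are absolutely continuous. The linear and quadratic terms in the Taylor expansion of $E(w)$ are
\[
E'(w)=\int_0^\ell\sum_iw_iG_i\,ds,\qquad
Q(w)=\sum_{i,j}\int_0^\ell w_i(s)B_i(s)\int_0^sw_j(\sigma)G_j(\sigma)\,d\sigma\,ds .
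\]
In particular $f_i(z_0)=G_i(\ell)\in Z$ for $1\le i\le m$.

Let $\chi\in C_c^\infty(0,\ell)$ satisfy $\int\chi^2=1$. Let $\om$ be an $\R^m$-valued trigonometric polynomial with mean zero, and set $w^N(s)=\sqrt N\chi(s)\dot\om(Ns)$. Integration by parts and the Riemann--Lebesgue lemma give, uniformly in $s$,
\[
\sqrt N\int_0^sw_j^NG_j\,d\sigma=\chi(s)\om_j(Ns)G_j(s)+o(1)\quad\text{as }N\to\infty.
\]
Denoting the mean over a period by $\langle\cdot\rangle$, we obtain
\begin{equation}\label{average}
Q(w^N)\to\sum_{i,j}\langle\dot\om_i\om_j\rangle\int_0^\ell\chi^2B_iG_j\,ds .
\end{equation}
Suppose that the only nonzero components of $\om$ are $\om_i(s)=\sqrt{2/l}\cos ls$ and $\om_j(s)=\pm\sqrt{2/l}\sin ls$, where $i\neq j$ and $l$ is a positive integer. Then the limit in \eqref{average} is $\pm\int\chi^2[X_i^s,X_j^s](z_0)\,ds$. This is as close as we wish to $\pm[f_i,f_j](z_0)$ if $\chi$ is supported near $\ell$. For a linear combination of such loops with distinct frequencies $l$, the right-hand side of \eqref{average} has no mixed terms.

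\emph{Step 2: choice of the variations.} Since the system has step two, there is a basis $e_1,\dots,e_n$ of $\R^n$ such that $e_1,\dots,e_\nu$ are brackets $[f_i,f_j](z_0)$ and $e_{\nu+1},\dots,e_n\in Z$. We use coordinates in this basis, with the norm $|\mu|=\sum|\mu_\kappa|$. For $\kappa>\nu$, choose $w_\kappa$ with $E'(w_\kappa)=e_\kappa$.

To each of the $2\nu$ vectors $\pm e_\kappa$, $\kappa\le\nu$, assign a group of $n+2$ frequencies, with all frequencies distinct. Denote by $e^{(l)}$ the vector to which $l$ is assigned. Choose first $\chi$ and then $N$ in Step 1. We obtain smooth functions $w^{(l)}$ such that
\[
\Big|Q\Big(\sum_lc_lw^{(l)}\Big)-\sum_lc_l^2e^{(l)}\Big|\le\frac14\sum_lc_l^2\quad\text{for all real }c_l .
\]
The conditions $E'=0$ and $J'=0$ are $n+1$ linear equations. So the group assigned to $\pm e_\kappa$ contains a combination $w_\kappa^\pm$ which satisfies them and has $\sum c_l^2=1$. For $\mu\in\R^n$ define
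\[
w(\mu)=\sum_{\kappa\le\nu}|\mu_\kappa|^{1/2}w_\kappa^{\operatorname{sgn}\mu_\kappa}+\sum_{\kappa>\nu}\mu_\kappa w_\kappa .
\]
This is a continuous function of $\mu$ with values in a finite-dimensional space.

\emph{Step 3: reaching the target.} For small $\pi$ and $\mu$, Taylor's formula gives
\[
E(\pi+w(\mu))=E'(\pi)+\mu+R(\mu),
\]
where $R$ is continuous and
\[
|R(\mu)|\le\tfrac14|\mu|+C\big(|\pi|^2+|\pi||\mu|^{1/2}+|\mu|^{3/2}\big)\le\tfrac12|\mu|+C_1|\pi|^2 .
\]
Since $J'(w_\kappa^\pm)=0$, it also gives
\[
J(\pi+w(\mu))\le J(0)+J'(\pi)+C\big(|\mu|+|\pi|^2\big).
\]
The map $\mu\mapsto z-E'(\pi)-R(\mu)$ sends the closed ball of radius $2|z-E'(\pi)|+2C_1|\pi|^2$ into itself. By Brouwer's theorem it has a fixed point $\mu$ in this ball. For this $\mu$ we have $E(\pi+w(\mu))=z$, and \eqref{second} follows from \eqref{competitor}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL0} A. Agrachev and P. Lee, \emph{Optimal transportation under nonholonomic constraints}, Trans. Amer. Math. Soc. {\bf361} (2009), 6019--6047.

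\bibitem{AL} A. Agrachev and P. W. Y. Lee, \emph{Continuity of optimal control costs and its application to weak KAM theory}, Calc. Var. Partial Differential Equations {\bf39} (2010), 213--232.

\bibitem{AS} A. Agrachev and Yu. Sachkov, \emph{Control Theory from the Geometric Viewpoint}, Springer, 2004.

\bibitem{ATZ} V. Askovic, E. Tr\'elat and H. Zidani, \emph{Two-term large-time asymptotic expansion of the value function for dissipative nonlinear optimal control problems}, preprint.

\bibitem{BS} G. Barles and P. E. Souganidis, \emph{On the large time behavior of solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. {\bf31} (2000), 925--939.

\bibitem{CGMT} F. Cagnetti, D. Gomes, H. Mitake and H. V. Tran, \emph{A new method for large time behavior of degenerate viscous Hamilton--Jacobi equations with convex Hamiltonians}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf32} (2015), 183--200.

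\bibitem{CR} P. Cannarsa and L. Rifford, \emph{Semiconcavity results for optimal control problems admitting no singular minimizing controls}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf25} (2008), 773--802.

\bibitem{CM} P. Cardaliaguet and C. Mendico, \emph{Ergodic behavior of control and mean field games problems depending on acceleration}, NoDEA Nonlinear Differential Equations Appl. {\bf28} (2021).

\bibitem{C} L. Cesari, \emph{Optimization---Theory and Applications}, Springer, 1983.

\bibitem{CJT} Y. Chitour, F. Jean and E. Tr\'elat, \emph{Singular trajectories of control-affine systems}, SIAM J. Control Optim. {\bf47} (2008), 1078--1095.

\bibitem{DS} A. Davini and A. Siconolfi, \emph{A generalized dynamical approach to the large time behavior of solutions of Hamilton--Jacobi equations}, SIAM J. Math. Anal. {\bf38} (2006), 478--502.

\bibitem{EKPZ} C. Esteve, H. Kouhkouh, D. Pighin and E. Zuazua, \emph{The turnpike property and the long-time behavior of the Hamilton--Jacobi--Bellman equation for finite-dimensional LQ control problems}, Math. Control Signals Systems {\bf34} (2022), 819--853.

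\bibitem{F} A. Fathi, \emph{Sur la convergence du semi-groupe de Lax--Oleinik}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf327} (1998), 267--270.

\bibitem{FM} A. Fathi and J. N. Mather, \emph{Failure of convergence of the Lax--Oleinik semi-group in the time-periodic case}, Bull. Soc. Math. France {\bf128} (2000), 473--483.

\bibitem{I} H. Ishii, \emph{Asymptotic solutions for large time of Hamilton--Jacobi equations in Euclidean $n$ space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf25} (2008), 231--266.

\bibitem{LM} A. Leizarowitz and V. J. Mizel, \emph{One dimensional infinite-horizon variational problems arising in continuum mechanics}, Arch. Rational Mech. Anal. {\bf106} (1989), 161--194.

\bibitem{LN} O. Ley and V. D. Nguyen, \emph{Large time behavior for some nonlinear degenerate parabolic equations}, J. Math. Pures Appl. {\bf102} (2014), 293--314.

\bibitem{MT} H. Mitake and H. V. Tran, \emph{A dynamical approach to the large-time behavior of solutions to weakly coupled systems of Hamilton--Jacobi equations}, J. Math. Pures Appl. {\bf101} (2014), 76--93.

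\bibitem{NR} G. Namah and J.-M. Roquejoffre, \emph{Remarks on the long time behaviour of the solutions of Hamilton--Jacobi equations}, Comm. Partial Differential Equations {\bf24} (1999), 883--893.

\bibitem{SM} H. S\'anchez-Morgado, \emph{Weak KAM theory for subriemannian Lagrangians}, arXiv:2201.00843.

\end{thebibliography}

\end{document}
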